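\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sS}{\mathscr S}
\newcommand{\sV}{\mathscr V}
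\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coeff}{coeff}

\title[Optimal polarizations of moduli of stable log-varieties]{Optimal determinantal polarizations of moduli spaces of stable log-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kov\'acs and Patakfalvi proved that moduli spaces of stable log-varieties are projective by showing that $\lambda_r=\det f_*\sO_X(r(K_{X/T}+D))$ is ample for sufficiently divisible $r$. For every $r\ge2$ that clears the denominators of $D$, we give a necessary and sufficient condition for $\lambda_r$ to be ample. We deduce that if $m\geq 2$ clears the denominators and $m(K+D)$ is basepoint-free on the $n$-dimensional pairs being parametrized, then $\lambda_{jm}$ is ample for all $j>n/2$. This bound is sharp for all $n$ and $m$.
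\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space of stable curves carries a sequence of natural classes $\lambda_r$, the determinants of the bundles of $r$-canonical forms. Every one of them with $r\ge2$ is ample \cite{CH88}. On moduli spaces of canonically polarized manifolds the same holds as soon as the $r$-th plurigenus is non-zero \cite{Vie95}.

In higher dimensions the place of stable curves is taken by stable log-varieties, that is, projective semi-log canonical (slc) pairs with ample log canonical divisor. For a family $f:(X,D)\to T$ of such pairs, put
\[
L=K_{X/T}+D,\qquad \sE_r=f_*\sO_X(rL),\qquad \lambda_r=\det\sE_r .
\]
Building on work of Koll\'ar \cite{Kol90} and Fujino \cite{Fuj18}, Kov\'acs and Patakfalvi \cite[Theorem 1.1]{KP17} proved that the coarse moduli space $M_{n,v,I}$ of stable log-varieties of dimension $n$, volume $v$ and coefficient set $I$ is projective. Their polarization is $\lambda_r$ for a sufficiently divisible $r$. They start from an $m$ for which $m(K+D)$ is very ample, and choose $j$ so that the embedded varieties and their boundaries are cut out by equations of degree $j$. Then $r$ is a further, ineffective, multiple of $jm$.

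Patakfalvi and Xu \cite{PX17} showed that the CM line bundle, the leading term of $\lambda_r$, is also ample. The closest result for a given $r$ is due to Codogni, Patakfalvi and Tasin \cite[Theorem 1.1]{CPT25}. If $rD$ is integral, they prove that $\lambda_r$ is nef. If in addition $r\ge2$, $\sE_r\ne0$, the moduli map is finite and \emph{every fiber is klt}, they prove that it is ample. The last condition excludes reducible varieties and boundary components of coefficient one, and they leave open whether it is needed \cite[Remark 1.4]{CPT25}.

We treat arbitrary stable log-varieties, working over $\bC$. Let $M\subseteq M_{n,v,I}$ be a closed subspace, for example the whole space. It has a finite cover $T\to M$ by a normal projective scheme that carries a family \cite[Corollary 5.19]{KP17}. We call $\lambda_r$ ample on $M$ if it is ample on $T$. This does not depend on $T$, and it is the usual notion whenever a power of $\lambda_r$ descends to $M$.

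\begin{theorem}[= Theorem \ref{thm:half} and Section \ref{sec:example}]\label{thm:A}
Let $m\geq2$ be an integer such that $mI\subseteq\bZ$, and such that $m(K_X+D)$ is Cartier and basepoint-free for every $(X,D)$ in $M$. Then
\[
\lambda_{jm}\ \text{ is ample on $M$ for every integer }\ j>\tfrac n2 .
\]
The bound is sharp: for all $n\geq 2$ and $m\ge2$ there is a complete curve $M$, parametrizing pairs with $m(K_X+D)$ very ample, on which $\lambda_{jm}$ has degree zero for all $1\le j\le n/2$.
\end{theorem}

For surfaces and threefolds, therefore, $\lambda_{2m}$ is always a polarization. We do not know whether the theorem remains true if $m(K_X+D)$ is only assumed to be Cartier.

Theorem \ref{thm:A} rests on a criterion that applies to every $r\geq2$ with $rI\subseteq\bZ$, with no hypothesis on base points or on the Cartier index. The \emph{strata} of an slc pair are its irreducible components and its log canonical centers. For a family over a smooth base, call a stratum $Z$ of $(X,D)$ \emph{$r$-visible} if some section of $rL$ on the generic fiber vanishes on all strata of smaller dimension, but not on $Z$.

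\begin{theorem}[= Corollary \ref{cor:ample}]\label{thm:B}
Let $r\ge2$ and $rI\subseteq\bZ$. Then $\lambda_r$ is ample on $M$ if and only if, for every non-isotrivial family $(X,D)\to C$ of pairs in $M$ over a smooth projective curve, $K_{X/C}+D$ is big on some $r$-visible stratum.
\end{theorem}

There is a parallel criterion for bigness, which refines \cite[Theorem 6.1(2)]{KP17}. If the stratum $Z$ has relative dimension $d$ over $T$, define its CM class to be the $\bQ$-divisor class $\kappa_Z=f_*(L^{d+1}\cdot Z)$.

\begin{theorem}[= Proposition \ref{prop:CM} and Theorem \ref{thm:big}]\label{thm:C}
Let $f:(X,D)\to T$ be a family of stable log-varieties over a smooth projective variety. Then every $\kappa_Z$ is semiample. If $r\geq2$ and $rD$ is integral, then $\lambda_r$ is big if and only if the sum of the $\kappa_Z$ over the $r$-visible strata is big.
\end{theorem}

\subsection{Plan of the proof}

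We filter $\sE_r$ by vanishing along the strata. There is one graded piece for each visible stratum. It is a direct summand of the pushforward of an adjoint bundle with klt boundary, so the classical positivity theorems apply to it. This settles the case where the base is a curve. Filtering by strata is a standard device in the theory of quasi-log schemes of Ambro and Fujino (see \cite{Fuj17}), and the adjoint bundles live on Koll\'ar's sources of log canonical centers \cite[Chapter 4]{Kol13}.

To pass from curves to arbitrary bases, we show that $\kappa_Z$ is semiample. This combines the b-semiampleness theorem of Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT25} with the principle of Wang and Xu \cite{WX14} that stable limits minimize the CM degree. Viehweg's fiber product trick, used as in \cite{KP17}, then gives Theorems \ref{thm:B} and \ref{thm:C}.

In the setting of Theorem \ref{thm:A}, Castelnuovo--Mumford regularity makes every stratum $jm$-visible once $j>n$. In the range $n/2<j\le n$ strata can be invisible, and we have to use the family. Suppose that $\lambda_{jm}$ has degree zero on a curve, and take a minimal stratum $Z$ on which $L$ is big. We show that the smaller strata contribute only semistable bundles of degree zero to the cohomology of $Z$. This lets us keep track of signs while we cut $Z$ down to a curve by members of $|mL|$. On that curve the sign we obtain contradicts Riemann--Roch as soon as $j>n/2$.

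\subsection{The extremal example}\label{sec:example}

Fix $m\geq2$ and $a\geq 2$, and let $n=2a-2$. Take a general pencil of hypersurfaces of degree $a$ in $\bP^{n+1}$. Let $f:X\to\bP^1$ be the blow-up of its base locus, $E$ the exceptional divisor, and $H$ the preimage of a general hyperplane. Put $D=E+\frac1mH$. A fiber of $f$ has class $aH-E$, so
\begin{equation}\label{eq:pencil}
K_{X/\bP^1}+E\sim(2a-n-2)H .
\end{equation}
Hence $mL\sim H$.

Near $E_t$ the pair $(X_t,E_t+H_t)$ is log smooth. Elsewhere $X_t$ has at worst an ordinary double point, which is not on $H_t$, and $H_t$ has at worst an ordinary double point. So every fiber is a stable log-variety, and $m(K_{X_t}+D_t)$ is very ample. The family is not isotrivial, because $L^{n+1}>0$. On $\bP^{n+1}\times\bP^1$ we have the exact sequence
\[
0\to\sO(j-a,-1)\to\sO(j,0)\to\sO_X(jH)\to0 .
\]
It shows that $\sE_{jm}$ is a trivial bundle for $j\le a-1=n/2$. For these $j$ the only $jm$-visible stratum is $E$, which does not vary. Taking the product with a fixed smooth plane quartic gives the examples of odd dimension. This proves the sharpness in Theorem \ref{thm:A}.

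The condition $m\ge2$ is needed as well. Take $a\geq3$, $n=2a-3$ and $D=E$. Then $L\sim H$ by \eqref{eq:pencil}, and $\lambda_j$ is trivial for $j=(n+1)/2$.

\subsection{Contents}
Section \ref{sec:basic} fixes notation and states the results we quote. The filtration is constructed in Section \ref{sec:filtration}, and the classes $\kappa_Z$ are studied in Section \ref{sec:CM}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:criterion}, and Theorem \ref{thm:A} in Section \ref{sec:half}.

\section{Definitions and quoted results}\label{sec:basic}

\subsection{Families}
A \emph{stable family} $f:(X,D)\to T$ over a normal variety is a family of stable log-varieties in the sense of \cite{KP17}. Thus $f$ is flat and projective, $D$ contains neither a generic point nor a singular codimension one point of a fiber, $L=K_{X/T}+D$ is $\bQ$-Cartier and $f$-ample, and the fibers are connected and slc. An integer $r$ is \emph{admissible} if $r\geq2$ and $rD$ is integral. Pullbacks of divisors are often denoted by the same letter. We use the following facts, in which $T$ is projective.

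\begin{enumerate}
\item[(F1)] For admissible $r$, the sheaf $\sO_X(rL)$ is flat over $T$, the sheaf $\sE_r$ is a nef vector bundle, and both commute with base change to normal varieties \cite[2.79 and 4.33]{Kol23}, \cite[Theorem 1.1 and Proposition 3.3]{CPT25}. In particular $L$ is nef, and $L+f^*H$ is ample for every ample $\bQ$-divisor $H$ on $T$.
\item[(F2)] If $f$ has relative dimension $n$, then $\lambda_{\CM}=f_*(L^{n+1})$ is the pullback of an ample $\bQ$-line bundle on the moduli space \cite{PX17}.
\item[(F3)] A stable family over a dense open subset of $T$ extends to a stable family after a projective, generically finite, surjective base change \cite[Corollary 5.18]{KP17}.
\item[(F4)] Let $T$ be smooth. Then $(X,D+f^*\Sigma)$ is slc for every reduced simple normal crossing (snc) divisor $\Sigma$ on $T$, and every log canonical center of $(X,D)$ dominates $T$. Conversely, let $h:(W,D_W)\to T$ be a projective morphism from a pair, and let $t$ be a point on $\dim T$ components of $\Sigma$. If $(W,D_W+h^*\Sigma)$ is lc, then $h$ is flat with slc fibers over a neighborhood of $t$ \cite[4.54--4.56]{Kol23}.
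\end{enumerate}
In the converse no assumption on the fiber dimension is needed. By adjunction, cutting by the components of $\Sigma$ one at a time gives an slc pair at each step, so their equations form a regular sequence.

\subsection{Strata}
Let $(X,D)$ be a projective slc pair. A \emph{stratum} is an irreducible component of $X$, or the image of a log canonical center of the normalization. Strata and their unions carry the reduced structure. For a stratum $Z$, let $\partial Z$ be the union of the strata properly contained in $Z$, and let $\sI_Z\subseteq\sO_Z$ be the ideal of $\partial Z$.

An intersection of strata is a union of strata, a union of strata is seminormal, and $Z\setminus\partial Z$ is normal. See \cite[Theorem 1.2]{Fuj14} and \cite[Chapter 6]{Fuj17}.

\begin{lemma}\label{lem:graded}
Let $U$ be a union of strata, and let $U_{<k}$ be the union of the strata in $U$ of dimension less than $k$. Then the ideal of $U_{<k}$ in $U_{<k+1}$ is the direct sum of the $\sI_Z$ over the $k$-dimensional strata $Z\subseteq U$. Moreover, $\sI_Z$ is the pushforward of the ideal of the reduced preimage of $\partial Z$ in the normalization $Z^\nu$.
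\end{lemma}

\begin{proof}
A $k$-dimensional stratum $Z$ meets the union of the other strata of $U_{<k+1}$ exactly in $\partial Z$. Take a function on $Z^\nu$ that vanishes over $\partial Z$, and extend it by zero to the normalization of $U_{<k+1}$. It is constant on the fibers of the normalization map. By seminormality it descends to $U_{<k+1}$. Both claims follow.
\end{proof}

\begin{definition}
Let $f:(X,D)\to T$ be a stable family over a smooth variety, and let $r$ be admissible. A section $\sigma$ of $\sO_X(rL)$ \emph{vanishes} on a stratum $Z$ if $\sigma^l|_Z=0$ for some, and hence every, $l>0$ with $lrL$ Cartier. The stratum $Z$ is \emph{$r$-visible} if, over some dense open subset of $T$, there is a section of $\sO_X(rL)$ that vanishes on all strata of dimension less than $\dim Z$ and does not vanish on $Z$.

The family is \emph{split} if the generic fiber of every stratum is geometrically irreducible. Every family becomes split after a generically finite base change.
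\end{definition}

\subsection{Direct images}
In the next three theorems, $Y$ is a smooth projective variety, $B$ is an effective $\bQ$-divisor on $Y$, and $P$ is a Cartier divisor on $Y$. The first is Koll\'ar's theorem \cite{Kol86}, in the form that one obtains from cyclic covers \cite{EV92}.

\begin{theorem}\label{thm:kollar}
Let $\pi:Y\to Z$ be surjective, with $Z$ projective. Assume that $B$ has snc support, $\lfloor B\rfloor=0$, and $P\sim_\bQ K_Y+B+\pi^*Q$ with $Q$ a $\bQ$-Cartier divisor. Then the sheaves $R^q\pi_*\sO_Y(P)$ are torsion-free, and
\[
R\pi_*\sO_Y(P)\simeq\bigoplus_qR^q\pi_*\sO_Y(P)[-q].
\]
If $Q$ is ample relative to a projective morphism $Z\to T$, then $\pi_*\sO_Y(P)$ has no higher direct images on $T$.
\end{theorem}

\begin{theorem}\label{thm:positivity}
Let $g:Y\to T$ be surjective, with $T$ smooth and projective. Assume that $(Y,B)$ is klt and that $P\sim_\bQ K_{Y/T}+B+g^*Q$ for a $\bQ$-divisor $Q$ on $T$. Then $c_1(\sQ)-(\rk\sQ)\,Q$ is pseudo-effective for every torsion-free quotient $\sQ$ of $g_*\sO_Y(P)$.
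\end{theorem}

This is a form of Viehweg's weak positivity. For $Q=0$, the $L^2$ metric on $g_*\sO_Y(P)$ is semipositively curved \cite{PT18}, \cite[Theorem 21.1]{HPS18}, and this passes to quotients and determinants. The construction is local on $T$ and commutes with multiplying the metric by a positive function on $T$, which gives the case of general $Q$.

\begin{theorem}\label{thm:hodge}
Let $g:Y\to C$ be a morphism to a smooth projective curve. Assume that $B$ has snc support and that all strata of $(Y,B)$ dominate $C$. Assume also that
\begin{enumerate}
\item $B$ is reduced and $P\sim K_{Y/C}+B$, or
\item $\lfloor B\rfloor=0$ and $P\sim_\bQ K_{Y/C}+B$.
\end{enumerate}
Then every $R^qg_*\sO_Y(P)$ is a nef vector bundle.
\end{theorem}

In case (1), the sheaf is the upper canonical extension of a Hodge bundle, and it is nef when the local monodromies are unipotent \cite[Section 3]{Fuj04}. In general, its pullback to a cover with unipotent monodromies contains a nef subsheaf of full rank, so it is again nef. Case (2) follows from the case $B=0$ by a cyclic cover.

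\begin{theorem}[{\cite[Theorem 1.5]{BFMT25}}]\label{thm:bfmt}
Let $(V,D_V)$ be a projective lc pair. Let $\varphi:V\to W$ be a morphism with connected fibers onto a normal projective variety, with $K_V+D_V\sim_\bQ\varphi^*Q$. Then the moduli part of the canonical bundle formula for $\varphi$ is b-semiample.
\end{theorem}

We use the following consequence. Let $\Sigma\ge0$ be a Cartier divisor on $W$ such that $(V,D_V+\varphi^*\Sigma)$ is lc. Then there is a $\bQ$-divisor $D_W\ge0$ such that
\begin{equation}\label{eq:descent}
K_W+D_W\sim_\bQ Q\qquad\text{and}\qquad(W,D_W+\Sigma)\text{ is lc}.
\end{equation}
Indeed, adding $\varphi^*\Sigma$ to $D_V$ adds $\Sigma$ to the discriminant and does not change the moduli part. So one may take for $D_W$ the discriminant of $(V,D_V)$ plus the image of a general effective $\bQ$-divisor that represents the moduli part on a high model of $W$.

\section{Filtering the pushforward}\label{sec:filtration}

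This section is devoted to the following theorem.

\begin{theorem}\label{thm:filtration}
Let $f:(X,D)\to T$ be a stable family over a smooth projective variety, and let $r$ be admissible. Let $\sF^k\subseteq\sE_r$ be the subsheaf of sections that vanish on all strata of dimension less than $k$. Then
\[
\sF^k/\sF^{k+1}\simeq\bigoplus_{\dim Z=k}\sS_Z ,
\]
where the sum is over strata, and the $\sS_Z$ are torsion-free sheaves with the following properties.
\begin{enumerate}
\item A local section of $\sF^k$ has zero image in $\sS_Z$ if and only if it vanishes on $Z$. Thus $\sS_Z\ne0$ if and only if $Z$ is $r$-visible.
\item The class $c_1(\sS_Z)$ is pseudo-effective. It is big if $Z$ is $r$-visible and $L|_Z$ is big.
\item If $rL$ is Cartier, then $Rf_*\sI_Z(rL)\simeq\sS_Z$.
\item If $T$ is a curve and $L|_Z$ is not big, then $\deg\sS_Z=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:curve}
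If $T$ is a curve, then $\deg\lambda_r>0$ if and only if $L$ is big on some $r$-visible stratum.\qed
\end{corollary}

We first relate $\sI_Z$ to an adjoint bundle.

\begin{notation}\label{not:dlt}
Let $(X,D)$ be a projective slc pair, and let $(X',D')$ be a crepant dlt modification of its normalization. A stratum $S$ of $(X',D')$ is normal and maps onto a stratum of $(X,D)$. Adjunction gives a dlt pair $(S,D_S)$ with $\lfloor D_S\rfloor=\partial S$ and $K_S+D_S\sim_\bQ(K_X+D)|_S$ \cite[4.16 and 4.19]{Kol13}.

Choose a log resolution $\mu:\wh S\to S$ that is an isomorphism over the generic points of all strata, and let $\Delta_S$ be the strict transform of $\partial S$. Write
\[
K_{\wh S}+\Delta_S+B_S-A_S=\mu^*(K_S+D_S),
\]
where $A_S\geq0$ is integral and exceptional, $B_S\ge 0$ and $\lfloor B_S\rfloor=0$. Put $P_S=A_S-\Delta_S$, so that
\begin{equation}\label{eq:PS}
P_S\sim_\bQ K_{\wh S}+B_S-(K_X+D)|_{\wh S}.
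\end{equation}
The rationality of dlt pairs \cite[2.87]{Kol13} and relative Kawamata--Viehweg vanishing give
\begin{equation}\label{eq:rational}
R\mu_*\sO_{\wh S}\simeq\sO_S,\qquad R\mu_*\sO_{\wh S}(-\Delta_S)\simeq\sI_S\simeq R\mu_*\sO_{\wh S}(P_S).
\end{equation}

Given a stratum $Z$ of $(X,D)$, choose a stratum $V$ of $(X',D')$ that is minimal among those mapping onto $Z$. Let $\pi:V\to Z$ be the induced map, and let $V\xrightarrow{\varphi}W\to Z$ be its Stein factorization.
\end{notation}

\begin{lemma}\label{lem:summand}
The sheaf $\sI_Z$ is a direct summand of $\pi_*\sI_V$, and also of the complex $R\pi_*\sI_V$.
\end{lemma}

\begin{proof}
We claim that $\varphi(\partial V)$ is the full preimage of $\partial Z$ in $W$. It is contained in this preimage by the minimality of $V$.

For the converse we use \cite[4.42]{Kol13}. It says that the preimage in $W$ of a log canonical center of the normalization $X^\nu$ is a union of images of strata of $V$. The same result applies to the normalized conductor, whose gluing involution preserves the different and hence the log canonical centers. Since $X$ is the quotient of $X^\nu$ by the relation that this involution generates, the preimage in $X^\nu$ of a stratum in $\partial Z$ is a union of log canonical centers. This proves the claim.

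Thus $\varphi_*\sI_V$ is the ideal of the reduced preimage of $\partial Z$. The normalized trace of the finite map $W\to Z^\nu$ sends functions vanishing over $\partial Z$ to functions vanishing over $\partial Z$. By Lemma \ref{lem:graded} it therefore splits the inclusion $\sI_Z\to\pi_*\sI_V$. Finally, $\pi_*\sI_V$ is a direct summand of $R\pi_*\sI_V$ by \eqref{eq:PS}, \eqref{eq:rational} and Theorem \ref{thm:kollar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
Fix an ample divisor $H$ on $T$.

\smallskip\noindent\textsc{Step 1:} \emph{A cover on which $rL$ is Cartier.}
The integral divisor $A=rL+f^*H$ is ample. Choose $e$ so that $eA$ is very ample, and choose general $H_1,\dots,H_s\in|eA|$, where $s=\dim X+1$. Taking $e$-th roots of their equations gives a finite cover
\[
\tau:\wt X=\Spec_X\bigoplus_{0\le i_1,\dots,i_s<e}\sO_X\bigl(-(i_1+\dots+i_s)A\bigr)\longrightarrow X
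\]
with Galois group $G=(\bZ/e)^s$. The scheme $\wt X$ is $S_2$, and in codimension one $\tau$ ramifies only over the $H_i$. We have $\tau^*H_i=eR_i$ with $R_i\sim\tau^*A$. The $R_i$ have no common point, so $\tau^*A$, $R_i$ and $\tau^*(rL)$ are Cartier. With $\wt D=\tau^*D$ we have
\[
K_{\wt X}+\wt D=\tau^*\Bigl(K_X+D+\bigl(1-\tfrac1e\bigr)\sum H_i\Bigr).
\]
By Bertini's theorem the pair on the right is slc and has the same strata as $(X,D)$. Hence $(\wt X,\wt D)$ is slc, and its strata are the irreducible components of the preimages of the strata of $(X,D)$ \cite[2.42--2.43]{Kol13}. The group $G$ acts transitively on the strata $\wt Z$ that map onto a given $Z$.

Consider the line bundle $\sN=\sO_{\wt X}\bigl(\tau^*(rL)+(e-1)\sum R_i\bigr)$. It satisfies
\[
(\tau_*\sN)^G=\sO_X(rL),\qquad\sN\sim_\bQ K_{\wt X/T}+\wt D+(r-1)\tau^*L .
\]
No stratum lies in an $R_i$. So a section of $\sO_X(rL)$ vanishes on $Z$ exactly when the corresponding invariant section of $\sN$ vanishes on $\tau^{-1}(Z)$. If $rL$ is already Cartier, we take instead $\wt X=X$, $G=1$ and $\sN=\sO_X(rL)$.

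\smallskip\noindent\textsc{Step 2:} \emph{The graded pieces.}
Put $\wt f=f\circ\tau$. Apply Notation \ref{not:dlt} and Lemma \ref{lem:summand} to a stratum $\wt Z$ of $(\wt X,\wt D)$, and put $Y=\wh V$ and $B=B_V$. Then $\sN\otimes\sI_{\wt Z}$ is a direct summand of the pushforward of a line bundle $\sO_Y(P)$ with
\begin{equation}\label{eq:adjoint}
P\sim_\bQ K_{Y/T}+B+(r-1)L .
\end{equation}
Since $r\geq2$, Theorem \ref{thm:kollar} gives $R^q\wt f_*(\sN\otimes\sI_{\wt Z})=0$ for $q>0$. So the filtration of $\sN$ given by Lemma \ref{lem:graded} pushes forward to a filtration of $\wt f_*\sN$, whose graded pieces are the sums of the $\wt f_*(\sN\otimes\sI_{\wt Z})$. Taking $G$-invariants gives the required decomposition, with
\begin{equation}\label{eq:SZ}
\sS_Z=\Bigl(\bigoplus_{\tau(\wt Z)=Z}\wt f_*(\sN\otimes\sI_{\wt Z})\Bigr)^G .
\end{equation}
These sheaves are torsion-free because all strata dominate $T$. This proves (1) and (3).

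\smallskip\noindent\textsc{Step 3:} \emph{Positivity.}
By transitivity, $\sS_Z$ is a direct summand of a single term of \eqref{eq:SZ}. Hence it is a direct summand of $g_*\sO_Y(P)$, where $g:Y\to T$ is the induced map. For rational $\eta>0$ the divisor $(r-1)L+\eta H$ is semiample on $Y$. Adding a general effective representative of it to $B$ keeps the pair klt. By \eqref{eq:adjoint} and Theorem \ref{thm:positivity}, $c_1(\sS_Z)+\eta(\rk\sS_Z)H$ is pseudo-effective. Now let $\eta\to0$.

If $L|_Z$ is big, then on $Y$ we can write $(r-1)L\sim_\bQ\varepsilon H+\Theta$ with $\varepsilon>0$ and $\Theta\ge0$. Choose a rational $\delta\in(0,1)$ such that $(Y,B+\delta\Theta)$ is klt. Then
\[
(r-1)L\sim_\bQ(1-\delta)\bigl((r-1)L+\eta H\bigr)+\delta\Theta+cH,\qquad c=\delta\varepsilon-(1-\delta)\eta ,
\]
and $c>0$ for small $\eta$. As before, $c_1(\sS_Z)-c(\rk\sS_Z)H$ is pseudo-effective. This proves (2).

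\smallskip\noindent\textsc{Step 4:} \emph{Degree zero.}
Let $T$ be a curve and suppose that $\deg\sS_Z>0$. The first step $\sA$ of the Harder--Narasimhan filtration of $\sS_Z$ is then ample. By (1), multiplication of sections gives a well-defined non-zero map $\Sym^l\sA\to f_*\sO_Z(lrL)$ for divisible $l$. For large $l$ and $t\in T$, the bundle $\Sym^l\sA\otimes\sO_T(-t)$ is globally generated. So $lrL-X_t$ is linearly equivalent to an effective divisor on $Z$. With $d=\dim Z-1$, we get $lr\,L^{d+1}\cdot Z\ge L^d\cdot X_t\cdot Z>0$. Thus $L|_Z$ is big. Together with (2), this proves (4).
\end{proof}

\begin{remark}\label{rem:basechange}
There is a dense open subset $T^\circ\subseteq T$ over which a log resolution of the normalization, the cover $\tau$ and the sheaves \eqref{eq:SZ} are compatible with base change. Let $T'\to T$ be a morphism from a smooth irreducible variety whose image meets $T^\circ$. Then the strata of $X_{T'}$ are the components of the $Z_{T'}$ that dominate $T'$. Such a component is $r$-visible exactly when $Z$ is, because the components of the geometric generic fiber of $Z$ are conjugate.
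\end{remark}

\section{CM classes of strata}\label{sec:CM}

Recall that $\kappa_Z=f_*(L^{d+1}\cdot Z)$, where $d=\dim Z-\dim T$.

\begin{proposition}\label{prop:CM}
Let $f:(X,D)\to T$ be a stable family over a smooth projective variety. Let $Z$ be a stratum, let $W\to Z$ be the finite map of Notation \ref{not:dlt}, and let $h:W\to T$ be the induced morphism.
\begin{enumerate}
\item For every $t\in T$ there is a $\bQ$-divisor $D_W\geq0$ with $K_{W/T}+D_W\sim_\bQ L$, such that $(W,D_W)$ is a stable family near $t$, except that its fibers may be disconnected. In particular, $h$ is flat with reduced $S_2$ fibers.
\item The class $\kappa_Z$ is semiample.
\item Suppose that $T$ is a curve and $L|_Z$ is not big. Then there is a finite cover $T'\to T$ such that the images of the $T$-morphisms $s:T'\to Z$ with $s^*L\sim_\bQ0$ are dense in $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a reduced snc divisor $\Sigma$ with $\dim T$ components through $t$. By (F4) and adjunction, $(V,D_V+\Sigma|_V)$ is lc. Now \eqref{eq:descent} and the converse in (F4) give (1).

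For (2), fix $t$ and $D_W$ as in (1), and let $U\ni t$ be an open set over which $(W,D_W)$ is stable. Choose a generically finite surjection $\rho:T'\to T$ from a smooth projective variety, such that the connected components of $W'=W_{T'}$ have connected fibers. By (F3) we may assume that the family over $U'=\rho^{-1}(U)$ extends to a disjoint union $(W^s,D^s)\to T'$ of stable families. Put $L^s=K_{W^s/T'}+D^s$. If $d=0$, then $W^s$ is a union of copies of $T'$ and $L^s=0$.

By (1), $W'$ is normal, and the non-smooth locus of $W'\to T'$ has codimension at least two. Pulling back $D_W$ on the smooth locus gives a divisor $D_{W'}\ge0$ with $K_{W'/T'}+D_{W'}\sim_\bQ L$. Take a common resolution $a:\wh W\to W'$, $b:\wh W\to W^s$. With compatible canonical divisors, put
\[
E=a^*(K_{W'/T'}+D_{W'})-b^*L^s .
\]
This divisor is supported over $T'\setminus U'$.

We claim that $E\geq0$. Let $Q\subset W'$ be a vertical prime divisor. Its coefficient in $a_*E$ is $\coeff_QD_{W'}$ plus the discrepancy of $Q$ with respect to $(W^s,D^s)$. By flatness, $Q$ maps onto a prime divisor $\Sigma'\subset T'$. The pair $(W^s,D^s+\Sigma')$ is lc over the generic point of $\Sigma'$, so this discrepancy is non-negative. Thus $a_*E\geq0$. Since $-E$ is $a$-nef, the negativity lemma proves the claim.

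Let $w=\deg(W/Z)$, and let $\wh h:\wh W\to T'$ be the projection. By the flatness of $h$,
\begin{equation}\label{eq:minimize}
w\,\rho^*\kappa_Z\sim_\bQ\lambda_{\CM}(W^s/T')+\sum_{i=0}^d\wh h_*\bigl(E\cdot(a^*L)^i\cdot(b^*L^s)^{d-i}\bigr).
\end{equation}
The first term on the right is semiample by (F2). In the sum, a component of $E$ contributes a non-negative multiple of its image if this image is a divisor, and it contributes zero otherwise. So the sum is represented by an effective divisor disjoint from $U'$. Hence the stable base locus of $\rho^*\kappa_Z$ is disjoint from $U'$. As $T$ is normal, this locus is the preimage of the stable base locus of $\kappa_Z$. So the latter does not contain $t$. Since $t$ was arbitrary, (2) follows.

In the situation of (3), every term of \eqref{eq:minimize} has degree zero. By (F2), the moduli maps of the components of $(W^s,D^s)$ are constant. We may therefore choose $T'$ so that $(W^s,D^s)$ is a product $(W_0,D_0)\times T'$. The equality $E\cdot(b^*L^s)^d=0$ shows that $E$ is $b$-exceptional. The map $b$ is an isomorphism over a neighborhood of a general curve $\{x\}\times T'$, and on that curve $a^*L\sim_\bQ b^*L^s+E\sim_\bQ0$. These curves give the required morphisms $s$.
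\end{proof}

\section{Bigness and ampleness of the determinants}\label{sec:criterion}

\begin{theorem}\label{thm:big}
Let $f:(X,D)\to T$ be a stable family over a smooth projective variety, and let $r$ be admissible. Let $\kappa$ be the sum of the $\kappa_Z$ over the $r$-visible strata. If $\kappa$ is big, then $\lambda_r$ is big. If $\kappa$ is not big, then through a general point of $T$ there is a curve on which $\lambda_r$ has degree zero, so $\lambda_r$ is not big.
\end{theorem}

\begin{corollary}\label{cor:ample}
Let $f:(X,D)\to T$ be a stable family over a normal projective variety, and let $r$ be admissible. Let $C\to T$ range over the non-constant maps from smooth projective curves. The following are equivalent.
\begin{enumerate}
\item $\lambda_r$ is ample.
\item $\lambda_r$ has positive degree on every $C$.
\item For every $C$, the divisor $L$ is big on some $r$-visible stratum of $(X_C,D_C)$.
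\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:big}]
By the flatness in Proposition \ref{prop:CM}(1) and by Remark \ref{rem:basechange}, the class $\kappa$ is compatible with generically finite surjective base change. So we may assume that the family is split and that $\dim T>0$. Let $Z_1,\dots,Z_s$ be the $r$-visible strata, $d_i$ their relative dimensions, and $h_i:W_i\to T$ the flat families of Proposition \ref{prop:CM}.

Suppose that $\kappa$ is not big. The $\kappa_{Z_i}$ are semiample. So through a general point of $T$ there is a curve, with normalization $C$, on which they all have degree zero. By flatness $L^{d_i+1}\cdot(W_i)_C=0$, so $L$ is not big on $(Z_i)_C$. Remark \ref{rem:basechange} and Corollary \ref{cor:curve} show that $\lambda_r$ has degree zero on $C$.

Now suppose that $\kappa$ is big. For large and divisible $l$, the sheaf $\sV_i=h_{i*}\sO_{W_i}(lL)$ is locally free, and
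\[
c_1(\sV_i)=\frac{l^{d_i+1}\deg(W_i/Z_i)}{(d_i+1)!}\,\kappa_{Z_i}+O(l^{d_i}).
\]
Bigness is an open condition, so we can fix $l$ such that a positive combination of the $c_1(\sV_i)$ is big. Put $v_i=\rk\sV_i$ and $v=\sum v_i$.

Denote fiber powers over $T$ by exponents in parentheses. With the sum of the pullbacks of $D$ as boundary, $X^{(v)}\to T$ is a stable family. Its relative log canonical divisor $L^{(v)}$ is the sum of the pullbacks of $L$. A product of log resolutions of the normalized generic fiber shows that the strata of its generic fiber are the products of strata. Put
\[
Z=\bigl(Z_1^{(v_1)}\times_T\dots\times_TZ_s^{(v_s)}\bigr)_{\mathrm{red}}\subseteq X^{(v)} .
\]
The generic fiber of $Z$ is irreducible, and $Z$ is the image of a fiber product of the flat families $W_i$. So $Z$ is irreducible, and it is a stratum. The same argument shows that each $Z_i^{(v_i)}$ is irreducible.

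The stratum $Z$ is $r$-visible. Indeed, take the product of sections that witness the visibility of its factors. It does not vanish on $Z$. It vanishes on every product of strata of smaller total dimension, since one of the factors then has smaller dimension.

The inclusion $\det\sV_i\hookrightarrow\sV_i^{\otimes v_i}$ gives a non-zero section of $lL^{(v_i)}-c_1(\sV_i)$ on the reduced scheme $W_i^{(v_i)}$. Each component of this scheme is finite and surjective over $Z_i^{(v_i)}$. Since $L$ is nef, it follows that $lL^{(v)}-c_1(\sV_i)$ is pseudo-effective on $Z$ for every $i$. Hence $L^{(v)}-H$ is pseudo-effective on $Z$ for some ample $\bQ$-divisor $H$ on $T$. As $L^{(v)}+H$ is ample, $L^{(v)}|_Z$ is big.

By Theorem \ref{thm:filtration}(2), applied to $X^{(v)}$, the pushforward of $\sO(rL^{(v)})$ has big determinant. By (F1) and the K\"unneth formula, this pushforward is $\sE_r^{\otimes v}$. Therefore $\lambda_r$ is big.
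\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ample}]
Clearly (1) implies (2), and (2) is equivalent to (3) by Corollary \ref{cor:curve}. Assume (2). Let $T'$ be a resolution of a positive-dimensional closed subvariety of $T$. A curve through a general point of $T'$ is not contracted in $T$. So the nef class $\lambda_r$ is big on $T'$ by Theorem \ref{thm:big}. The Nakai--Moishezon criterion gives (1).
\end{proof}

\section{The optimal bound}\label{sec:half}

\begin{theorem}\label{thm:half}
Let $f:(X,D)\to T$ be a stable family of relative dimension $n$ over a normal projective variety, with finite moduli map. Let $m$ be admissible, and assume that $m(K_{X_t}+D_t)$ is Cartier and basepoint-free for all $t\in T$. Then $\lambda_{jm}$ is ample for every $j>n/2$.
\end{theorem}

The proof takes up the rest of the section. By Corollary \ref{cor:ample} and (F2), it is enough to rule out the following situation.

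\begin{notation}\label{not:setup}
The base is a smooth projective curve $C$, we have $L^{n+1}>0$, and $\deg\lambda_{jm}=0$ for some $j>n/2$. Put $N=mL$. By (F1), $N$ is Cartier and $f^*\sE_m\to\sO_X(N)$ is surjective. These assumptions are preserved by finite base change.

An $im$-visible stratum is also $(i+1)m$-visible, as one sees by multiplying by a section of $N$ that does not vanish on it. So Corollary \ref{cor:curve} gives:
\begin{equation}\label{eq:invisible}
\text{if $L$ is big on a stratum, then that stratum is not $im$-visible for }1\le i\le j .
\end{equation}
\end{notation}

\begin{lemma}\label{lem:free}
After a finite base change, $\sE_m$ is trivial. In particular, $N$ is then basepoint-free on $X$.
\end{lemma}

\begin{proof}
We may assume that the family is split. By Proposition \ref{prop:CM}(3), we may also assume that each stratum on which $L$ is not big contains a dense set of sections $s:C\to X$ with $s^*N$ torsion.

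Let $\sigma\neq0$ be a section of $N$ on the generic fiber. Among the strata on which $\sigma$ does not vanish, one of least dimension is $m$-visible. By \eqref{eq:invisible}, $L$ is not big on it. So $s^*\sigma\ne0$ for one of our sections $s$. Hence finitely many of them give an injection $\sE_m\hookrightarrow\bigoplus s^*\sO_X(N)$. After an \'etale base change the target is trivial. Since $\sE_m$ is nef, it is then a subbundle of degree zero. Its dual is globally generated of degree zero, and hence trivial.
\end{proof}

From now on we assume that $N$ is basepoint-free, and we let $\phi:X\to\bP^b$ be the morphism that it defines. The map $(\phi,f):X\to\bP^b\times C$ is finite. We will use the exact Koszul complex
\begin{equation}\label{eq:koszul}
0\to\sO_X\to\sO_X(N)^{\oplus(b+1)}\to\sO_X(2N)^{\oplus\binom{b+1}2}\to\dots\to\sO_X((b+1)N)\to0 .
\end{equation}

Since $L^{n+1}>0$, there is a stratum on which $L$ is big. Let $Z$ be a minimal one, and put $d=\dim Z-1\le n$. Then $d\geq1$. Otherwise there would be no strata of smaller dimension, and $Z$ would be $m$-visible, contrary to \eqref{eq:invisible}. If $Z'\subsetneq Z$ is a stratum, then $\dim\phi(Z')<\dim Z'$ by minimality. Therefore
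\begin{equation}\label{eq:product}
(\phi,f)(Z')=\phi(Z')\times C\qquad\text{and}\qquad\dim\phi(Z')\le d-1 .
\end{equation}
Let $V\to Z$ be as in Notation \ref{not:dlt}. Every stratum in $\partial V$ maps onto such a $Z'$. We write $g$ for the maps to $C$ from the strata of $V$, from their resolutions, and from subvarieties of these.

\begin{definition}
A coherent sheaf on $C$ is \emph{nef} if all its quotients have degree $\geq0$. It is \emph{anti-nef} if all its subsheaves have degree $\le0$. It is \emph{neutral} if it is both, that is, if it is a semistable vector bundle of degree zero.
\end{definition}

Nefness passes to quotients, anti-nefness passes to subsheaves, and both pass to extensions. A map from a nef sheaf to an anti-nef sheaf has image of degree zero. It follows that
\begin{equation}\label{eq:signs}
\text{such a map has nef kernel and anti-nef cokernel.}
\end{equation}
In particular, neutral sheaves are closed under kernels, cokernels and extensions. So the bounded complexes with neutral cohomology sheaves form a triangulated subcategory of the derived category of $C$.

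\begin{lemma}\label{lem:neutral}
The sheaf $R^qg_*\sO_{\partial V}(iN)$ is neutral for all $q$ and all $i\in\bZ$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:graded}, it is enough to show that $R^qg_*\sI_S(iN)$ is neutral for every stratum $S\subseteq\partial V$. By \eqref{eq:koszul} and descending induction, it is enough to do this for $i\gg0$ and all $q$.

By \eqref{eq:PS} we have
\[
P_S+iN\sim_\bQ K_{\wh S/C}+B_S+\bigl(i-\tfrac1m\bigr)N .
\]
The last term is semiample, so it can be absorbed into $B_S$. By \eqref{eq:rational} and Theorem \ref{thm:hodge}(2), the sheaf $R^qg_*\sI_S(iN)$ is a nef vector bundle.

It remains to show that it is anti-nef. By \eqref{eq:product}, the map $\psi=(\phi,g)$ sends $\wh S$ onto a product $\Lambda\times C$. Put
\[
\sG^q=R^q\psi_*\sO_{\wh S}(P_S)\simeq R^q\psi_*\sO_{\wh S}(-\Delta_S).
\]
The divisor $K_X+D=\frac1mN+f^*K_C$ is pulled back from $\bP^b\times C$. So $\sG^q$ is torsion-free by Theorem \ref{thm:kollar}. For $i\gg0$, Serre vanishing identifies $R^qg_*\sI_S(iN)$ with the pushforward of $\sG^q(i)$ to $C$. A non-zero section of a torsion-free sheaf stays non-zero on $\{z\}\times C$ for general $z\in\Lambda$. Hence finitely many general points $z$ give an injection
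\begin{equation}\label{eq:evaluate}
R^qg_*\sI_S(iN)\hookrightarrow\bigoplus_z\sG^q|_{\{z\}\times C} .
\end{equation}

Let $F$ be the fiber of $\wh S\to\Lambda$ over a general point $z$, and put $\Delta_F=\Delta_S|_F$. The pair $(F,\Delta_F)$ is log smooth. By generic flatness over $\Lambda$ and base change,
\[
\sG^q|_{\{z\}\times C}\simeq R^qg_*\sO_F(-\Delta_F).
\]
A stratum of $(\wh S,\Delta_S)$ that meets $F$ dominates $\Lambda$, so by \eqref{eq:product} it dominates $\Lambda\times C$. Thus all strata of $(F,\Delta_F)$ dominate $C$. By Theorem \ref{thm:hodge}(1), all the direct images of $\omega_{F/C}(\Delta_F)$ are nef vector bundles. By relative duality, the sheaves $R^qg_*\sO_F(-\Delta_F)$ are their duals, and so they are anti-nef. Now \eqref{eq:evaluate} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:table}
The sheaf $R^qf_*\sI_Z(iN)$ is
\begin{enumerate}
\item zero if $1\le i\le j$;
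\item zero if $i=0$ and $q<j$;
\item anti-nef if $i\le0$;
\item neutral if $i<0$ and $q<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m\geq2$, the integer $im$ is admissible for every $i\ge1$. By Theorem \ref{thm:filtration}(3), the sheaves $\sI_Z(iN)$ with $i\geq1$ have no higher direct images. For $1\le i\le j$ their pushforwards also vanish, by \eqref{eq:invisible}. This is (1).

Tensoring \eqref{eq:koszul} with $\sI_Z$ gives an $f_*$-acyclic resolution of $\sI_Z$. Its term of degree $q$ is a direct sum of copies of $\sI_Z((q+1)N)$. So (2) follows from (1).

By Lemma \ref{lem:summand}, it is enough to prove (3) and (4) for
\[
R^qg_*\sI_V(iN)\simeq R^qg_*\sO_{\wh V}(-\Delta_V+iN).
\]
Let $\Theta\sim-iN$ be the preimage in $\wh V$ of a general hypersurface of degree $-i$ in $\bP^b$, with $\Theta=0$ if $i=0$. Then $\Delta_V+\Theta$ is a reduced snc divisor.

We check that all strata of $(\wh V,\Delta_V+\Theta)$ dominate $C$. Suppose that $\Theta$ contains a component of a fiber of a stratum $S_1$ of $(\wh V,\Delta_V)$. The hypersurface is general, and containing a positive-dimensional set imposes at least two conditions on it. So $\phi$ is constant on the components of the general fiber of $S_1\to C$, and it is not constant on $S_1$. The image of $S_1$ in $Z$ is then a one-dimensional stratum on which $L$ is big. This is impossible, because $Z$ is minimal and $d\geq1$.

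Theorem \ref{thm:hodge}(1) for $\Delta_V+\Theta$, together with relative duality, now gives (3).

Let $i<0$. The same argument for $\Theta$ alone shows that $R^qg_*\sO_{\wh V}(iN)$ is locally free. On the components of a general fiber of $\wh V\to C$, the divisor $N$ is semiample of Iitaka dimension $d$. So its negative multiples have no cohomology in degrees less than $d$ \cite[5.6]{EV92}. By \eqref{eq:rational}, it follows that $R^qg_*\sO_V(iN)=0$ for $q<d$. The ideal sequence of $\partial V$ then gives
\[
R^qg_*\sI_V(iN)\simeq R^{q-1}g_*\sO_{\partial V}(iN)\qquad\text{for }q<d .
\]
Thus (4) follows from Lemma \ref{lem:neutral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
We derive a contradiction from Notation \ref{not:setup}.

\smallskip\noindent\textsc{Step 1:} \emph{Cutting down to a curve.}
Let $Z=Z_0\supset Z_1\supset\dots\supset Z_d$ be obtained by intersecting successively with general members of $|N|$. Put
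\[
\sA_k^p=R^pf_*\bigl(\sI_Z((j-p)N)|_{Z_k}\bigr),\qquad
\sB_k^p=R^{p-1}f_*\bigl(\sI_Z((j-p)N)|_{Z_k}\bigr).
\]
We claim that $\sA_k^p$ is anti-nef and $\sB^p_k$ is nef whenever $0\le p\le d-k$.

For $k=0$ this is Lemma \ref{lem:table}. Indeed, $\sA_0^p$ is zero for $p<j$ and anti-nef for $p\geq j$, while $\sB_0^p$ is zero for $p\le j$ and neutral for $j<p\le d$.

Assume the claim for $k$, and let $0\le p\le d-k-1$. A general section of $N$ is a non-zero divisor on $\sI_Z|_{Z_k}$. So there is an exact sequence
\[
\sB_k^p\to\sB_{k+1}^p\to\sB_k^{p+1}\xrightarrow{\ u\ }\sA_k^p\to\sA_{k+1}^p\to\sA_k^{p+1}.
\]
By \eqref{eq:signs}, the kernel of $u$ is nef and its cokernel is anti-nef. Hence $\sB_{k+1}^p$ is an extension of nef sheaves, and $\sA_{k+1}^p$ is an extension of anti-nef sheaves. This proves the claim.

\smallskip\noindent\textsc{Step 2:} \emph{Riemann--Roch.}
Put $\Gamma=Z_d$ and $\delta=N^{d+1}\cdot Z>0$. By \eqref{eq:product}, $\Gamma$ is disjoint from $\partial Z$. It also misses the singular locus of the normal variety $Z\setminus\partial Z$. So $\Gamma$ is a smooth irreducible curve, it dominates $C$, and $\sI_Z|_\Gamma=\sO_\Gamma$. The claim for $k=d$ and $p=0$ says that $f_*\sO_\Gamma(jN)$ is anti-nef. By Riemann--Roch and adjunction,
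\begin{equation}\label{eq:RR}
0\ \ge\ \deg f_*\sO_\Gamma(jN)=j\delta-\tfrac12\deg K_{\Gamma/C}=j\delta-\tfrac12\bigl(K_{Z^\nu/C}\cdot\Gamma+d\delta\bigr).
\end{equation}

By Proposition \ref{prop:CM}(1), $L-K_{W/C}$ is $\bQ$-linearly equivalent to an effective divisor. The ramification formula for the finite map $W\to Z^\nu$ shows that the same holds for $L-K_{Z^\nu/C}$. Since $\Gamma$ is general, $K_{Z^\nu/C}\cdot\Gamma\le L\cdot\Gamma=\delta/m$. Substituting this into \eqref{eq:RR} gives
\[
2j\ \le\ d+\tfrac1m\ \le\ n+\tfrac12 .
\]
This contradicts $2j\geq n+1$.
\end{proof}

\end{document}
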